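\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{CH}{Cobordism Hypothesis}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bord}{\mathbb{B}ord_{2}^{fr}}
\newcommand{\Cyl}{\mathbb{C}yl}
\newcommand{\SMB}{\mathbf{SymMonBicat}}

\begin{document}

\title[On cylinders, handles and the Cobordism Hypothesis]{On cylinders, handles and the Cobordism Hypothesis in dimension two}
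\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-dimensional Cobordism Hypothesis with values in an arbitrary symmetric monoidal bicategory.

We first show that framed $1$-bordisms and cylinders between them are freely generated by a dualizable object with an autoequivalence. We then show that a theory defined on cylinders, with fully dualizable value on the point, extends uniquely to all framed surfaces once the disk is sent to the unit of an adjunction. The saddle and the cap are determined by cancellation, so none of their symmetries has to be imposed or checked. The only singularity theory involved is Cerf's description of generic paths of real-valued functions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Cutting manifolds along submanifolds of all codimensions should be governed by the algebra of duals and adjoints. This was predicted by John Baez and James Dolan \cite{BD}, and in the form given to it by Jacob Lurie \cite{Lu} the prediction reads as follows.

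\begin{CH}
Evaluation at a point identifies fully extended framed field theories with the fully dualizable objects of their target.
\end{CH}

Lurie sketched a proof for $(\infty,n)$-categories. Other approaches in that generality are due to Ayala and Francis \cite{AF}, conditionally on a conjecture, and to Grady and Pavlov \cite{GP}. In dimension two the statement makes sense for symmetric monoidal bicategories, and there it was proven by Piotr Pstr\k{a}gowski \cite{Ps}, building on the thesis of Christopher Schommer-Pries \cite{SP}. That proof analyses generic maps from framed surfaces to the plane together with their deformations. It extracts a presentation of the bordism bicategory with twenty-four generating $2$-cells, which is then compared with a coherent form of full dualizability. It remains the standard reference for the result, see for example \cite{CS}.

Our aim is a much shorter proof of the same theorem. It needs no maps to the plane and no presentation of the bordism bicategory, and it has three steps.

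The first is algebraic. A \emph{twisted pair} is a dual pair $X,Y$, with evaluation $e$ and coevaluation $c$, together with an autoequivalence $t$ of $X$. Write $u$ for the coevaluation twisted by $t$.

\begin{thmA}[Coherence for twisted pairs, Theorem \ref{thm:A}]
A fully dualizable object extends, in a contractible space of ways, to a twisted pair equipped with the unit of an adjunction $u\dashv e$.
\end{thmA}

The second step is one-dimensional. Let $\Cyl\subseteq\Bord$ be the subbicategory in which the only $2$-cells are framed cylinders.

\begin{thmB}[Presentation of the bicategory of cylinders, Theorem \ref{thm:B}]
The symmetric monoidal bicategory $\Cyl$ is free on a twisted pair.
\end{thmB}

The third step passes to surfaces. The disk with outgoing boundary will be called the \emph{cup}.

\begin{thmC}[Extension over handles, Theorem \ref{thm:C}]
Suppose that $Z_1\colon\Cyl\to\M$ takes the point to a fully dualizable object. Evaluation on the cup is a bijection from extensions of $Z_1$ over $\Bord$ to units of adjunctions $Z_1(u)\dashv Z_1(e)$.
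\end{thmC}

The reason is that exactly one candidate for the saddle cancels the cup, and exactly one candidate for the cap cancels the saddle. Being unique, they are automatically invariant under all changes of coordinates and of framing. Cancellation is then the only substantial relation that Cerf theory asks for. Together the three steps give the main result.

\begin{thmD}[The Cobordism Hypothesis in dimension two, Theorem \ref{thm:D}]
For every symmetric monoidal bicategory $\M$, evaluation at the positively framed point is an equivalence of bicategories
\[ \SMB(\Bord,\M)\longrightarrow\K(\M^{fd}). \]
\end{thmD}

The plan of settling dimension one first and then adding handles by increasing index is Lurie's \cite[\S\S3.1, 3.4]{Lu}. He carries it out using framed functions and obstruction theory, which we will not need. The closest detailed result is that of Benjamin Ha\"ioun \cite{Hai}, who follows Juh\'asz \cite{Ju}. He shows that an oriented theory defined on diffeomorphisms extends to bordisms with corners when one is given handles satisfying cancellation and a symmetry condition. He also shows that the $0$-handle determines the extension, and he relates the symmetry condition to cancellation. Theorem C is a framed counterpart in dimension two, in which the higher handles are constructed rather than given.

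Theorem B is a bicategorical relative of the coherence theorem of Kelly and Laplaza \cite{KL}. Its $(\infty,1)$-categorical versions are due to Harpaz \cite{Har} and, with labels, to Barkan and Steinebrunner, see the account in \cite{Ra}. Theorem A is a lighter variant of the coherence theorems of \cite{Ps}. From that paper we also take the ideas of measuring a framing against a height function and of exploiting the uniqueness of framed disks, as well as the invertible composite counit used in \textbf{Lemma \ref{lem:cap}}. None of the results mentioned in these two paragraphs is assumed below.

\subsection*{Description of specific chapters}

Chapter 1 contains the algebra and proves Theorem A. Chapter 2 recalls the framed bordism bicategory and classifies its disks and cylinders. Chapters 3 and 4 prove Theorems B and C, and Chapter 5 deduces Theorem D.

\subsection*{Notation and terminology}

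Our conventions for symmetric monoidal bicategories are those of \cite{SP}. Homomorphisms, transformations and modifications are symmetric monoidal, and their constraint cells are invertible. We write $I$ for the unit and $b$ for the symmetry, and an object also stands for its identity. Juxtaposition denotes composition of $1$-cells and whiskering. The vertical and horizontal composites of $2$-cells are $\circ$ and $*$.

An object is \textbf{fully dualizable} if it has a dual for which the evaluation and the coevaluation each lie in a doubly infinite chain of adjoints. Such objects, with equivalences and invertible $2$-cells, form the $2$-groupoid $\K(\M^{fd})$.

We call $c\colon I\to Y\otimes X$ a \textbf{coevaluation} if it is one in the homotopy category. In that case $f\mapsto (Y\otimes f)(c\otimes A)$ and $f\mapsto(f\otimes X)(A\otimes c)$ define equivalences
\begin{equation}\label{eq:bend}
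\M(X\otimes A,B)\simeq\M(A,Y\otimes B),\qquad \M(A\otimes Y,B)\simeq\M(A,B\otimes X),
\end{equation}
whose inverses are given by the evaluation.

\subsection*{Coherence issues}

We use the following general results from \cite[Chapter 2]{SP}, which concern neither duals nor manifolds. A \textbf{presentation} $\mathcal P$ consists of generating objects, $1$-cells and $2$-cells, and relations between $2$-cells. It freely generates a symmetric monoidal bicategory $\F(\mathcal P)$.

A \textbf{$\mathcal P$-shape} in $\M$ assigns to the generators cells of $\M$ satisfying the relations. A morphism of shapes has a $1$-cell for each generating object and an invertible naturality square for each generating $1$-cell, compatible with the generating $2$-cells. A $2$-cell between morphisms has a $2$-cell for each generating object, compatible with these squares.

\begin{thm*}[Cofibrancy]
The inclusion of the bicategory of $\mathcal P$-shapes in $\M$ into $\SMB(\F(\mathcal P),\M)$ is an equivalence.
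\end{thm*}

A \textbf{quasistrict} symmetric monoidal bicategory is a $\mathbf{Gray}$-monoid whose symmetries obey the equations of a permutative category, are strictly natural in each variable separately, and have identity interchangers with all $1$-cells. The symmetry then carries the interchanger of $f$ and $g$ to the inverse of that of $g$ and $f$. See \cite{Ba} for an exposition.

\begin{thm*}[Strictification]
Every symmetric monoidal bicategory is equivalent to a quasistrict one. The canonical homomorphism from $\F(\mathcal P)$ to the free quasistrict symmetric monoidal bicategory on $\mathcal P$ is an equivalence.
\end{thm*}

Finally, a homomorphism is an equivalence if it is essentially surjective and locally an equivalence, and a transformation is an equivalence if its components are. We suppress constraint cells from formulas.

\section{Dualizable objects in symmetric monoidal bicategories}

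This chapter is purely categorical. We fix a form of the string calculus, and then describe the data that will be attached to a fully dualizable object.

\subsection{Networks}

\begin{defin}
A \textbf{network} in $\M$ is a finite acyclic directed graph, with some edges left open as ordered inputs and outputs. Each edge is labelled by an object. At each vertex the incoming and the outgoing edges are ordered, and the vertex is labelled by a $1$-cell between their tensor products. Isomorphisms of networks preserve labels and orders.
\end{defin}

\begin{lem}[Calculus of networks]\label{lem:networks}
\leavevmode
\begin{enumerate}
\item A network has a value, which is a $1$-cell defined up to canonical isomorphism. Isomorphisms of networks act functorially on values.
\item If a subnetwork can be collapsed to a vertex without creating a directed cycle, then a $2$-cell from its value to that of another network can be applied in place. Such applications commute with isomorphisms. They commute with each other when the subnetworks are disjoint and can be collapsed simultaneously.
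\item In $\F(\mathcal P)$, every $1$-cell is the value of a network of generators. Every $2$-cell is a composite of isomorphisms of networks and applications of generating $2$-cells.
\end{enumerate}
\end{lem}

\begin{proof}
We may work in the quasistrict setting. Order the vertices so that all edges point forwards, and compose the labels in this order, inserting symmetries to bring the wires into position. By quasistrictness the positions chosen do not matter. Exchanging two consecutive vertices not joined by an edge changes the composite by an interchanger. These exchanges are involutive. By the interchange law and naturality of interchangers, they commute when disjoint and satisfy the braid relation.

Fix one admissible order. Any other can be sorted into it by exchanging consecutive pairs that are out of order, and such a pair is never joined by an edge. Two different first steps extend to a commuting square or hexagon of sorting steps. By induction on the number of inversions, all ways of sorting give the same isomorphism. Every exchange is a sorting step or the inverse of one, so the composites for all admissible orders are canonically identified. This proves (1).

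For (2), choose an order in which the vertices of each subnetwork are consecutive, and whisker. The assertions, and independence of the order, follow from naturality of interchangers. For (3), the $1$-cells of a free quasistrict bicategory are composites of symmetries and of generators tensored with objects. Its $2$-cells are generated by interchangers and whiskered generators.
\end{proof}

Since only constraint cells enter this calculus, homomorphisms preserve it. In a bordism bicategory the value of a network is obtained by gluing its labels.

\subsection{Twisted pairs}

\begin{defin}\label{def:twisted}
A \textbf{twisted pair} consists of objects $X,Y$, of $1$-cells
\[ c\colon I\to Y\otimes X,\qquad e\colon X\otimes Y\to I,\qquad t,\bar t\colon X\to X, \]
and of invertible $2$-cells
\[ \alpha\colon(e\otimes X)(X\otimes c)\Rightarrow X,\quad \beta\colon (Y\otimes e)(c\otimes Y)\Rightarrow Y,\quad \phi\colon\bar tt\Rightarrow X,\quad\psi\colon t\bar t\Rightarrow X. \]
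We require the triangle equations $t\phi=\psi t$ and $\phi\bar t=\bar t\psi$. We also require one \textbf{Swallowtail equation}: the two $2$-cells $(Y\otimes e\otimes X)(c\otimes c)\Rightarrow c$ obtained by applying $\alpha$ and $\beta$ agree.

We put $u=b\,(Y\otimes t)\,c\colon I\to X\otimes Y$. A \textbf{unit} for the pair is a $2$-cell $\eta\colon I\Rightarrow eu$ which is the unit of an adjunction $u\dashv e$.
\end{defin}

The Swallowtail equations go back to Verity \cite{Ve}, see also \cite{Gu}. We will have no use for the second one. Twisted pairs are the shapes for a presentation, and so are twisted pairs with an additional $2$-cell $I\Rightarrow eu$. Let $\mathcal T(\M)$ be the $2$-groupoid of those shapes of the latter kind in which $X$ is fully dualizable and the additional $2$-cell is a unit.

\begin{thm}[Coherence for twisted pairs]\label{thm:A}
The forgetful homomorphism $\mathcal T(\M)\to\K(\M^{fd})$ is an equivalence.
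\end{thm}

\begin{proof}
Take $\M$ quasistrict. Starting from $X$, we add the data in five stages. Forgetting a stage is a fibration of $2$-groupoids, because the forgotten data can be transported along an equivalence of the remaining data. Indeed, one keeps the objects, conjugates the $1$-cells, and solves the naturality equations for the $2$-cells. It therefore suffices to show that at each stage the choices form a contractible $2$-groupoid.

(1) \emph{An object $Y$ with a coevaluation $c$.} One exists. The morphisms $(Y,c)\to(Y',c')$ form the homotopy fibre over $c'$ of the equivalence $\M(Y,Y')\to\M(I,Y'\otimes X)$ from \eqref{eq:bend}. This is contractible, and it consists of equivalences by uniqueness of duals in the homotopy category.

(2) \emph{The pair $(e,\alpha)$.} The choices form the homotopy fibre over the identity of the equivalence $\M(X\otimes Y,I)\to\M(X,X)$.

(3) \emph{The isomorphism $\beta$.} The Swallowtail equation prescribes its image under the equivalence $\M(Y,Y)\to\M(I,Y\otimes X)$. So there is exactly one choice.

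At this point all duality data on $X$ are known to be equivalent. As $X$ is fully dualizable, $e$ and $c$ have left adjoints whichever data were chosen.

(4) \emph{A $1$-cell $t$ with a unit $\eta$.} The functor $t\mapsto u$ is an equivalence $\M(X,X)\to\M(I,X\otimes Y)$. So the choices form the groupoid of left adjoints of $e$, which is contractible.

(5) \emph{The triple $(\bar t,\phi,\psi)$.} Let $c^L\dashv c$. The sources of $\alpha$ and $\beta$ have left adjoints
\[ (X\otimes c^L)(u\otimes X)\qquad\text{and}\qquad(c^L\otimes Y)(Y\otimes u), \]
which must be isomorphic to identities. Hence $u$ is a coevaluation, and $t$, which compares it with the coevaluation $bc$, is an equivalence. An equivalence extends to an adjoint equivalence uniquely up to unique isomorphism.
\end{proof}

The next lemma will let us work with $2$-groupoids throughout.

\begin{lem}\label{lem:groupoid}
If all objects of $\mathbb B$ are dualizable, then $\SMB(\mathbb B,\M)$ is a $2$-groupoid.
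\end{lem}

\begin{proof}
A transformation $s\colon Z\to Z'$ induces a monoidal natural transformation on homotopy categories. Such a transformation is invertible on dualizable objects, so $s$ is an equivalence.

Let $\Gamma\colon s\Rightarrow s'$ be a modification and $e\colon A\otimes A'\to I$ an evaluation. Compatibility of $\Gamma$ with $e$ and with the monoidal structure makes $Z'(e)(\Gamma_A\otimes\Gamma_{A'})$ invertible. Factoring this $2$-cell in the two possible orders shows that $Z'(e)(\Gamma_A\otimes s_{A'})$ is split monic and $Z'(e)(\Gamma_A\otimes s'_{A'})$ is split epic. The functors $Z'(e)(-\otimes s_{A'})$ and $Z'(e)(-\otimes s'_{A'})$ are equivalences. So $\Gamma_A$ is both split monic and split epic, hence invertible.
\end{proof}

\section{Framed bordism bicategory}

We now recall the bordism bicategory, and determine its $2$-cells in the two simplest cases.

\subsection{Angles and degrees}

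We use the bicategory $\Bord$ constructed in \cite{Ps} by the method of \cite{SP}. Its objects and $1$-cells are compact $0$-manifolds and $1$-bordisms whose tangent bundles, stabilized to rank two, are trivialized. A $2$-cell between $W_0,W_1\colon A\to B$ is a framed compact surface $\Sigma$ with corners, with horizontal boundary $W_0\sqcup W_1$ and vertical boundary $(A\sqcup B)\times[0,1]$. The framing is constant along the vertical boundary. Surfaces are taken up to diffeomorphism and isotopy of framings, both relative to the boundary. Composition is gluing, the tensor product is disjoint union, and the constraint $2$-cells are mapping cylinders.

We suppress the collars, or haloes, that make gluing well defined. We also identify $GL_+(2,\R)$ with its deformation retract $SO(2)=\R/\Z$. Every framed point is equivalent to one of the standard points $pt_+,pt_-$, so we replace $\Bord$ by the equivalent full subbicategory on their disjoint unions.

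A framing orients a $1$-bordism $W$. It is then described by the \textbf{angle} $\theta\colon W\to\R/\Z$ from the positive tangent vector to the first vector of the frame, which vanishes near $\partial W$. The \textbf{degree} $\deg W$ is the total winding number of $\theta$. It is additive under gluing. Connected $1$-cells are called \textbf{arcs} and \textbf{circles}.

A \textbf{height function} on $\Sigma$ is a smooth $f\colon\Sigma\to[0,1]$ with $f^{-1}(i)=W_i$ for $i=0,1$ and no critical points on the boundary, which near the vertical boundary depends only on the coordinate in $[0,1]$. Measuring the framing against the oriented level curves extends $\theta$ to the complement of the critical points. In particular, every regular level is a $1$-cell $A\to B$.

Around a critical point, $\theta$ winds by minus the index of the gradient. For Morse $f$ this gives
\begin{equation}\label{eq:degree}
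\deg W_1-\deg W_0=\#\text{minima}-\#\text{saddles}+\#\text{maxima}=\chi(\Sigma)-\chi(W_0).
\end{equation}

\subsection{Disks and cylinders}

\begin{lem}[Disks]\label{lem:disks}
Let $U,U'\colon A\to B$ and $n=|A|+|B|$. Suppose that $U$, $U'$ and the $n$ vertical segments form a single closed curve. There is at most one $2$-cell $U\Rightarrow U'$ represented by a disk, and there is one exactly when $\deg U'-\deg U=1-n/2$.
\end{lem}

\begin{proof}
Diffeomorphisms of the circle extend over the disk, so the underlying bordism is unique. The framing on its boundary extends if and only if one winding number vanishes, and by \eqref{eq:degree} this is the stated condition. The extension is unique up to isotopy because $\pi_2SO(2)=0$.
\end{proof}

Thus a circle of degree $1$ is the target of a unique disk, the \textbf{cup}, and a circle of degree $-1$ is the source of a unique disk, the \textbf{cap}.

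\begin{cor}\label{cor:adjoints}
Let $U\colon\emptyset\to P$ and $N\colon P\to\emptyset$ be arcs. If $\deg NU=1$, then $U\dashv N$ with the cup as unit. If $\deg NU=-1$, then $N\dashv U$ with the cap as counit. The point $pt_+$ is fully dualizable.
\end{cor}

\begin{proof}
The missing counit or unit is the disk with $n=4$. The composites in the triangle equations are disks with $n=2$, hence identities. Arcs of degree zero exhibit $pt_-$ as dual to $pt_+$, again by the case $n=2$. By the first part they lie in doubly infinite chains of adjoints.
\end{proof}

\begin{defin}
A $2$-cell is a \textbf{cylinder} if it admits a height function without critical points. Cylinders are invertible, are closed under all operations and include the constraint cells. They form a symmetric monoidal subbicategory $\Cyl\subseteq\Bord$ containing all objects and $1$-cells.
\end{defin}

A cylinder amounts to a bijection of components preserving endpoints and degrees, together with a cylinder for each pair of matched components.

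\begin{lem}[Cylinders]\label{lem:cylinders}
Two arcs with the same endpoints and degree are joined by exactly one cylinder. Two circles of the same degree $k$ are joined by a cylinder. If they have base points at which $\theta=0$, then the winding number of $\theta$ along a path between the base points identifies the set of such cylinders with $\Z/k$, where $\Z/0=\Z$. In particular, the cylinder is unique for $k=\pm1$.
\end{lem}

\begin{proof}
The case of arcs is \textbf{Lemma \ref{lem:disks}}. Two maps $S^1\to\R/\Z$ of the same degree are homotopic, which gives existence for circles. Framings of $S^1\times[0,1]$ with given boundary values are classified by the winding number of $\theta$ along one vertical segment, and every integer occurs. The mapping class group of the annulus relative to its boundary is generated by the Dehn twist \cite[Proposition 2.4]{FM}. The twist can be taken to preserve levels, and it changes this winding number by $\pm k$.
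\end{proof}

\section{The bicategory of cylinders}

This chapter treats the one-dimensional part of the problem. Let $\F$ be the free symmetric monoidal bicategory on a twisted pair.

There is a twisted pair in $\Cyl$ with $X=pt_+$ and $Y=pt_-$. We take $c,e$ to be arcs with $\theta=0$, and $t,\bar t$ to be arcs of degrees $1$ and $-1$. The $2$-cells exist and satisfy the relations because cylinders between arcs are unique. This pair is classified by a strict homomorphism $i\colon\F\to\Cyl$.

\begin{thm}[Presentation of the bicategory of cylinders]\label{thm:B}
The homomorphism $i\colon\F\to\Cyl$ is an equivalence.
\end{thm}

\begin{proof}
It is essentially surjective. All objects of $\F$ are dualizable, so by \eqref{eq:bend} it suffices to show that each $\F(I,A)\to\Cyl(\emptyset,iA)$ is an equivalence. We use \textbf{Lemma \ref{lem:networks}} throughout.

\emph{The $1$-cells.} Consider a network of generators without inputs. Call a vertex $c$, together with the word in $t,\bar t$ that follows its $X$-output, a \emph{segment}. Call a vertex $e$ a \emph{joint}. Every edge comes from a segment, and each joint connects the $X$-end of a segment to the $Y$-end of a segment. Thus every component is a linear or a cyclic chain of segments.

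\emph{The $2$-cells.} The cell $\alpha$ applies precisely at the joints between two distinct segments. It \emph{merges} them and concatenates their words. The cell $\beta$ applies at such a joint when the first segment has empty word. There it agrees with $\alpha$, by the Swallowtail equation applied to the joint and the two adjacent vertices $c$. The cells $\phi,\psi$ cancel letters within a word. Hence all $2$-cells are composites of isomorphisms of networks, merges, cancellations and their inverses.

The only overlapping cancellations occur in $t\bar tt$ and $\bar tt\bar t$, where they agree by the triangle equations. By induction on length, all ways of cancelling a word down to its reduced form give the same $2$-cell. Merges commute with cancellations, and with each other as long as a joint remains on each cycle, since they act on disjoint subnetworks. We may therefore label each segment by an integer, its exponent sum, and merging adds the labels.

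\emph{Reduction.} Call a network \emph{reduced} if each component has a single segment and its word is reduced. Given any network, choose a \emph{base joint} on each cycle, merge at all other joints and cancel. This defines an isomorphism $\rho$ to a reduced network, depending only on the base joints.

For an isomorphism of networks, a merge or a cancellation, we can choose matching base joints in the source and target. The two reductions then differ by an isomorphism of reduced networks. It follows that every $2$-cell between reduced networks is a composite of such isomorphisms and of changes of base joint.

\emph{Change of base joint.} Let $O_k$ be the reduced cycle with label $k$. Let $j\neq j'$ be joints on a cycle of total label $k$, and let $a$ be the sum of the labels from $j$ to $j'$. The automorphism $\rho_{j'}\circ\rho_j^{-1}$ of $O_k$ depends only on $a$, as we see by merging at the other joints first. Call it $\gamma(a)$. A cycle with three joints, and a cycle with two joints read in both orders, give
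\[ \gamma(a+a')=\gamma(a')\circ\gamma(a),\qquad\gamma(k-a)=\gamma(a)^{-1}. \]
These are the familiar cyclicity laws of a trace, compare \cite{PS}. They say that $\gamma$ is a homomorphism out of $\Z$ with $\gamma(k)=\gamma(0)^{-1}=1$. Thus every $2$-cell between reduced networks has the following normal form: one automorphism $\gamma(a)$, with $a\in\Z/k$, on each cycle $O_k$, followed by a bijection of components preserving outputs and labels.

\emph{Comparison.} The homomorphism $i$ takes a component with label $k$ to an arc or circle of degree $k$. So every $1$-cell $\emptyset\to iA$ is isomorphic to the image of a reduced network. Use the joint as the base point of $i(O_k)$. The cylinders $i(\rho_j)$ and $i(\rho_{j'})$ are products with $\theta=0$ near $j$ and $j'$ respectively, and between these two points $\theta$ winds $a$ times. Hence $i(\gamma(a))$ has winding number $a$.

By \textbf{Lemma \ref{lem:cylinders}}, each cylinder between the images of two reduced networks comes from exactly one normal form. Therefore $i$ is bijective on these $2$-cells.
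\end{proof}

\section{Calculus of handles}

We turn to surfaces. From now on $c,e,u$ denote the arcs of the twisted pair in $\Cyl$, so that $eu$ is a circle of degree $1$. An \textbf{extension} of $Z_1\colon\Cyl\to\M$ is a homomorphism out of $\Bord$ whose restriction is equal to $Z_1$.

\begin{thm}[Extension over handles]\label{thm:C}
Suppose that $Z_1(pt_+)$ is fully dualizable. Evaluation on the cup of $eu$ is a bijection from the set of extensions of $Z_1$ to the set of units of adjunctions $Z_1(u)\dashv Z_1(e)$.
\end{thm}

The map is well defined by \textbf{Corollary \ref{cor:adjoints}}. We fix a unit $\eta$, and spend the chapter showing that it comes from exactly one extension.

By a \textbf{formal $2$-cell} $W\Rightarrow W'$ we mean a $2$-cell $Z_1W\Rightarrow Z_1W'$ of $\M$. Using the constraint cells of $Z_1$, formal $2$-cells can be composed and tensored. They form a symmetric monoidal bicategory with the same objects and $1$-cells as $\Bord$. Every cylinder gives a formal $2$-cell, and we call these \textbf{trivial}.

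All constraint cells of $\Bord$ lie in $\Cyl$. So an extension is just a rule assigning a formal $2$-cell to each $2$-cell of $\Bord$, which agrees with $Z_1$ on cylinders and respects $\circ$, $*$ and $\sqcup$. We omit $Z_1$ from the notation, as well as identities on points that are not being glued.

\subsection{Cups, saddles and caps}

In this section we construct the formal $2$-cells corresponding to the three kinds of critical points.

A \textbf{change of ends} $T\colon P\to P'$ is a disjoint union of arcs, each running from $P$ to $P'$. It is an equivalence in $\Cyl$.

Composing $\eta$ with the unique cylinder defines $\eta_C\colon\emptyset\Rightarrow C$ for every circle $C$ of degree $1$. This family is natural with respect to cylinders, and we drop the subscript.

If $U\colon\emptyset\to P$ and $N\colon P\to\emptyset$ are arcs with $\deg NU=1$, we say that $N$ \textbf{closes} $U$. Up to cylinders we then have $U=Tu$ and $N=eT^{-1}$ for a change of ends $T$. Composing adjunctions shows that $\eta$ is the unit of an adjunction $U\dashv N$. Hence, for all $V\colon\emptyset\to Q$ and $R\colon\emptyset\to P\sqcup Q$, there is a bijection of formal $2$-cells
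\begin{equation}\label{eq:adj}
\{U\sqcup V\Rightarrow R\}\xrightarrow{\ \cong\ }\{V\Rightarrow NR\},\qquad\xi\mapsto N\xi\circ(\eta\sqcup V).
\end{equation}

\begin{defin}
A \textbf{saddle pair} consists of $1$-cells $U,U'\colon\emptyset\to P$, each a union of two arcs, which pair up the four points of $P$ differently and satisfy $\deg U'=\deg U-1$.
\end{defin}

By \textbf{Lemma \ref{lem:disks}}, a saddle pair bounds a unique disk. Write $U=U_1\sqcup U_2$ and let $N_i$ close $U_i$. Then $N_1U'$ is an arc with the same endpoints and degree as $U_2$, and similarly with the indices exchanged. Any formal $2$-cell $\sigma\colon U\Rightarrow U'$ gives two composites
\begin{equation}\label{eq:cupcancel}
U_2\overset{\eta}{\Longrightarrow}N_1U\overset{N_1\sigma}{\Longrightarrow}N_1U',\qquad\quad U_1\overset{\eta}{\Longrightarrow}N_2U\overset{N_2\sigma}{\Longrightarrow}N_2U'.
\end{equation}
The first is pictured in \textbf{Figure \ref{fig:cancel}}.

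\begin{figure}[htbp]
\begin{tikzpicture}[thick]
\draw (1,0) to[out=180,in=180] (1,1);
\node at (1.15,0.5) {$U_2$};
\node at (2.2,0.55) {$\overset{\eta}{\Longrightarrow}$};
\begin{scope}[xshift=3.9cm]
\draw[dashed] (0,0) to[out=180,in=180] (0,1);
\draw (0,0) to[out=0,in=0] (0,1);
\draw (1.6,0) to[out=180,in=180] (1.6,1);
\node at (-0.65,0.5) {$N_1$};
\node at (0.62,0.5) {$U_1$};
\node at (1.75,0.5) {$U_2$};
\end{scope}
\node at (6.7,0.55) {$\overset{\sigma}{\Longrightarrow}$};
\begin{scope}[xshift=8.4cm]
\draw[dashed] (0,0) to[out=180,in=180] (0,1);
\draw (0,0) to[out=15,in=165] (1.6,0);
\draw (0,1) to[out=-15,in=195] (1.6,1);
\node at (-0.65,0.5) {$N_1$};
\node at (0.8,0.5) {$U'$};
\end{scope}
\end{tikzpicture}
\caption{A cup followed by a saddle}
\label{fig:cancel}
\end{figure}

\begin{lem}[Saddles]\label{lem:saddle}
There is exactly one $\sigma=\sigma(U,U')$ for which the first composite in \eqref{eq:cupcancel} is trivial, and then the second is trivial too. These formal $2$-cells are natural with respect to cylinders, and
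\[ \sigma(TU,TU')=T\sigma(U,U') \]
for every change of ends $T$.
\end{lem}

\begin{proof}
There is exactly one trivial $2$-cell $U_2\Rightarrow N_1U'$, so existence and uniqueness follow from \eqref{eq:adj}.

Let $\lambda\colon U_1\Rightarrow N_2U'$ be the second composite. Apply \eqref{eq:adj} to it, with the arcs $U_1,N_1$ and with $V=\emptyset$. The result is
\[ N_1N_2\sigma\circ(\eta\sqcup\eta)\colon\emptyset\Rightarrow N_1N_2U'. \]
Taking the two cups in the other order, we recognize this as the cup of $N_2U_2$ followed by the first composite, whiskered with $N_2$. The first composite is trivial, so we obtain the cup of the circle $N_1N_2U'$. The trivial $2$-cell $U_1\Rightarrow N_2U'$ has the same image under \eqref{eq:adj}, by naturality of cups. Hence $\lambda$ is trivial. In particular, $\sigma$ does not depend on the numbering of the arcs.

The defining property of $\sigma$ is preserved by conjugation with cylinders. It is also preserved by whiskering with $T$, if we replace $N_1$ by its composite with the inverse of the relevant part of $T$. The last two claims follow by uniqueness.
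\end{proof}

\begin{rem}
The last formula includes invariance of the saddle under rotation of the framing and under the half-turn of the handle. In approaches by generators and relations these have to be imposed.
\end{rem}

Now write $U'=U'_1\sqcup U'_2$ and let $N$ be an arc such that $NU'_1$ is a circle of degree $-1$. Then $NU$ is an arc with the same endpoints and degree as $U'_2$.

\begin{lem}[Caps]\label{lem:cap}
There is exactly one family of formal $2$-cells $\kappa\colon C\Rightarrow\emptyset$, indexed by the circles of degree $-1$ and natural with respect to cylinders, such that all the composites
\begin{equation}\label{eq:capcancel}
NU\overset{N\sigma}{\Longrightarrow}NU'_1\sqcup U'_2\overset{\kappa}{\Longrightarrow}U'_2
\end{equation}
are trivial.
\end{lem}

\begin{proof}
By \textbf{Lemma \ref{lem:cylinders}}, such a natural family is the same as a single formal $2$-cell for any one circle of degree $-1$.

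We first reduce to one saddle pair. The four arcs of $U$ and $U'$ form a quadrilateral with vertex set $P$. A change of ends adds an arbitrary integer to the degrees of the two arcs at each vertex. So it can prescribe three of the four degrees, and these determine the fourth. Thus any two saddle pairs with a chosen arc $U'_1$ are related by a change of ends and cylinders. By \textbf{Lemma \ref{lem:saddle}}, all the composites \eqref{eq:capcancel} are trivial as soon as one is.

Write $X=pt_+$ and $Y=pt_-$, and let $\epsilon\colon ue\Rightarrow X\otimes Y$ be the counit belonging to $\eta$. Take
\[ U'=c\otimes c,\qquad U=(Y\otimes ue\otimes X)\,U', \]
with $U'_1$ the second copy of $c$. A triangle equation says that $(Y\otimes\epsilon\otimes X)U'$ makes the first composite of \eqref{eq:cupcancel} trivial, for $U_1=u$ and $N_1=e$. So this formal $2$-cell is $\sigma$.

We now argue in $\M$. Put $z=(e\otimes X)(X\otimes c)$. For any $g\colon Y\otimes X\to I$ and $\kappa\colon gc\Rightarrow I$, put $\Phi(g)=(X\otimes g)(u\otimes X)$ and
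\[ \omega(g,\kappa)\colon\ \Phi(g)z\overset{\epsilon}{\Longrightarrow}(X\otimes g)(X\otimes c)\overset{\kappa}{\Longrightarrow}X. \]
The composite \eqref{eq:capcancel} is the image of $\omega(N,\kappa)$ under the equivalence $\M(X,X)\to\M(I,Y\otimes X)$ from \eqref{eq:bend}. So it is trivial if and only if $\omega(N,\kappa)$ is. It remains to show that, for every $g$, the map $\kappa\mapsto\omega(g,\kappa)$ is a bijection onto the set of $2$-cells $\Phi(g)z\Rightarrow X$.

Since $X$ is fully dualizable, there is an adjunction $c^L\dashv c$, with counit $\delta$ say. Then $\omega(c^L,\delta)$ is the counit of the composite adjunction $\Phi(c^L)\dashv z$. It is invertible because $z$ is an equivalence. Each $\kappa$ can be written as $\delta\circ hc$ for a unique $h\colon g\Rightarrow c^L$, and then
\[ \omega(g,\kappa)=\omega(c^L,\delta)\circ\Phi(h)z. \]
The functor $\Phi$ is an equivalence because $u$ is a coevaluation, and so is precomposition with $z$. This gives the required bijection.
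\end{proof}

\subsection{Values of framed surfaces}

In this section we assemble $\eta,\sigma,\kappa$ along a Morse function and show that the result is independent of all choices.

Let $f$ be a Morse height function on a framed $2$-bordism $\Sigma$ between $1$-cells $A\to B$. Critical values are allowed to coincide. A \textbf{slab} is the preimage $S$ of an interval with regular endpoints. A \textbf{wall} in $S$ is a curve away from the vertical boundary which $f$ maps diffeomorphically onto that interval, together with a lift of $\theta$ to $\R$ along the curve.

The lift allows us to deform $\theta$ to zero near the wall. The deformations doing this form a convex set, so the two ends of the slab change by canonical cylinders, which we suppress. We can then cut along the wall. If $H\subseteq S$ is a region bounded by walls and horizontal boundary, then
\[ S=R*(A\sqcup H). \]
Here $H$ is a $2$-bordism between $1$-cells $\emptyset\to P$, where $P$ is the set of walls, and its complement $R$ is a $2$-bordism between $1$-cells $A\sqcup P\to B$.

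\begin{defin}
A \textbf{box} is such a region which is a disk containing exactly one critical point. It has no walls in the case of a minimum or maximum, and four in the case of a saddle. A slab is \textbf{boxed} if its critical points are enclosed in disjoint boxes $H_1,\dots,H_m$. Their complement $R$ is then a cylinder, and the \textbf{value} of the slab is the formal $2$-cell
\[ R*(A\sqcup h_1\sqcup\dots\sqcup h_m), \]
where $h_j$ is $\eta$, $\sigma$ or $\kappa$ according as $H_j$ contains a minimum, a saddle or a maximum.
\end{defin}

The ends of a box have the required degrees by \eqref{eq:degree}. By the Morse lemma, a sufficiently thin slab around a critical value can be boxed. For a saddle, one puts a wall across each of the four branches of the critical level. We define $Z(\Sigma,f)$ by dividing $\Sigma$ into boxed slabs and composing their values.

\begin{lem}\label{lem:choices}
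The formal $2$-cell $Z(\Sigma,f)$ does not depend on the slabs and boxes. It respects $\circ$, $*$ and $\sqcup$, and it is constant along smooth paths of Morse height functions and framings.
\end{lem}

\begin{proof}
Divide a boxed slab at a regular level, keeping its walls. Each box splits into a box and a cylinder. The value is unchanged, by the interchange law and naturality of $\eta,\sigma,\kappa$ with respect to cylinders.

Next replace a saddle box by a smaller one, with any lifts on the new walls, such that the region between the two consists of four strips. This region is a cylinder between changes of ends. The value is unchanged by \textbf{Lemma \ref{lem:saddle}}.

Given two sets of choices, the first operation makes their slabs agree, and makes the slabs containing critical points as thin as we please. The boxes of extrema then coincide. The two boxes of each saddle contain a common smaller one, drawn in a Morse chart, and the second operation applies. This proves independence of the choices.

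Compatibility with $\circ$ is immediate. For a horizontal composite or a disjoint union, use common slabs and boxes lying in the two pieces, and apply the interchange law.

Finally, under a small deformation of $f$ and of the framing, the dividing levels remain regular. The walls, their lifts and the boxes can be carried along. Each dividing level traces out a cylinder, which is the identity for the source and the target of $\Sigma$. These cylinders intertwine the old and new complements $R$, already in $\Cyl$. They intertwine the old and new values of the boxes by naturality. They therefore cancel in the composite.
\end{proof}

To compare arbitrary Morse functions we need the following classical fact \cite{Ce}.

\begin{thm*}[Cerf]
Any two Morse height functions are joined by a smooth path $f_s$ of height functions which are Morse at all but finitely many times. At each exceptional time there is one degenerate critical point, and no other critical point on its level. In a suitable parameter $s$ vanishing at that time, and in local coordinates depending on $s$, the path has the form
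\[ f_s(x,y)=a(s)+x^3\pm sx\pm y^2. \]
\end{thm*}

The boundary causes no difficulty here. The linear path between two height functions has no critical points near it, so it need only be perturbed in the interior.

\begin{lem}\label{lem:cerf}
The formal $2$-cell $Z(\Sigma,f)$ does not depend on $f$.
\end{lem}

\begin{proof}
By \textbf{Lemma \ref{lem:choices}} it suffices to compare the two sides of an exceptional time. In a thin slab around the degenerate point, two walls $y=\pm r$ with $r$ small cut out a square $H$ whose source and target are arcs. Everything outside $H$ can be carried through the exceptional time as in the previous proof. Since values respect gluing, and cylinders between arcs are unique, it is enough to show that $Z(H,f_s)$ is trivial for all small $s\neq0$.

For one sign of $s$ there are no critical points in $H$, and this is clear. For the other there are two, and the regular levels of $H$ are in turn an arc, an arc together with a circle, and an arc.

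If $y^2$ has positive sign, a minimum creates the circle and a saddle then joins it to the arc. Box the saddle, and let $U_1$ be the part of its source on the circle. The rest of the level below the saddle consists of an arc $N_1$ closing $U_1$ and a change of ends $T$. Up to cylinders, $Z(H,f_s)$ is therefore the first composite of \eqref{eq:cupcancel} whiskered with $T$. It is trivial by \textbf{Lemma \ref{lem:saddle}}.

If $y^2$ has negative sign, a saddle splits off the circle and a maximum removes it. In the same way we obtain \eqref{eq:capcancel} whiskered with a change of ends, which is trivial by \textbf{Lemma \ref{lem:cap}}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $Z(\Sigma)=Z(\Sigma,f)$ for any Morse height function $f$. The construction is invariant under diffeomorphisms. By \textbf{Lemmas \ref{lem:choices}} and \textbf{\ref{lem:cerf}}, it depends only on the $2$-cell represented by $\Sigma$ and respects the three operations. On a cylinder we may take $f$ without critical points, so $Z$ extends $Z_1$. It takes the cup to $\eta$.

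Conversely, let $Z'$ be any extension taking the cup to $\eta$. By \textbf{Lemma \ref{lem:disks}}, the geometric cups and caps are natural with respect to cylinders. The geometric versions of the composites \eqref{eq:cupcancel} and \eqref{eq:capcancel} are disks between arcs, hence cylinders. The uniqueness in \textbf{Lemmas \ref{lem:saddle}} and \textbf{\ref{lem:cap}} now forces $Z'$ to take saddles to $\sigma$ and caps to $\kappa$. So $Z'$ takes each boxed slab to its value, and $Z'=Z$.
\end{proof}

\section{The Cobordism Hypothesis in dimension two}

It remains to combine the three theorems, keeping track of transformations and modifications.

\begin{thm}[The Cobordism Hypothesis in dimension two]\label{thm:D}
For every symmetric monoidal bicategory $\M$, the assignment $Z\mapsto Z(pt_+)$ is an equivalence of bicategories
\[ \SMB(\Bord,\M)\longrightarrow\K(\M^{fd}). \]
\end{thm}

\begin{proof}
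The source is a $2$-groupoid by \textbf{Lemma \ref{lem:groupoid}}, and evaluation lands in $\K(\M^{fd})$ by \textbf{Corollary \ref{cor:adjoints}}.

Let $\mathcal E$ be the $2$-groupoid of pairs $(Z_1,\eta)$, where $Z_1\colon\Cyl\to\M$ has fully dualizable value on $pt_+$ and $\eta$ is the unit of an adjunction $Z_1(u)\dashv Z_1(e)$. Its morphisms are the transformations which satisfy the naturality equation for $\eta$, and its $2$-cells are all modifications between them. Evaluation factors as
\[ \SMB(\Bord,\M)\longrightarrow\mathcal E\longrightarrow\K(\M^{fd}). \]

We claim that the first arrow is an isomorphism. It is bijective on objects by \textbf{Theorem \ref{thm:C}}. The data of transformations and modifications involve only objects and $1$-cells of the source, and these are the same in $\Cyl$ and $\Bord$. So we need only show that a transformation $s\colon Z|_{\Cyl}\to Z'|_{\Cyl}$ which is natural for the cup is natural for every $2$-cell $\Sigma$.

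The components of $s$ are equivalences. Hence there is a unique $2$-cell $Z''(\Sigma)$ for which the naturality equation holds with $Z''(\Sigma)$ in place of $Z(\Sigma)$. By the axioms of a monoidal transformation, these equations can be composed and tensored, so $Z''$ is an extension of $Z|_{\Cyl}$. It agrees with $Z$ on the cup. By \textbf{Theorem \ref{thm:C}} we have $Z''=Z$, which proves the claim.

By \textbf{Theorem \ref{thm:B}} and cofibrancy, $\SMB(\Cyl,\M)$ is equivalent to the bicategory of twisted pairs in $\M$, compatibly with evaluation at the point. Units correspond under this equivalence, and on both sides they are transported uniquely along morphisms. Thus $\mathcal E\simeq\mathcal T(\M)$ over $\K(\M^{fd})$, and the second arrow is an equivalence by \textbf{Theorem \ref{thm:A}}.
\end{proof}

\end{document}
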